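\documentclass[pra,onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}{\mathbf r}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}

\title{Validity of the KP Reduction and Long-Lived Lumps in the Two-Dimensional Camassa--Holm--Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that small long waves on the continuous-wave background of the two-dimensional defocusing Camassa--Holm--nonlinear Schr\"odinger equation are governed by two counter-propagating Kadomtsev--Petviashvili (KP) equations. For waves of amplitude $\ep^2$, the result holds on the full KP time scale $\ep^{-3}$ and for every nonzero value of the deformation parameter. It comes with error bounds that cover lumps, line solitons and their head-on collisions. We then go beyond the KP approximation. In the KP-II regime we construct exact dark and anti-dark line solitons, and show that there are no lumps in the KP scaling. In the KP-I regime, where lumps resonate with short waves, we construct dark lumps that travel rigidly, up to an error $e^{-b/\ep}$, for times of order $\ep^{-4}$.
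\end{abstract}

\maketitle

\section{Introduction}

Multiscale expansions reduce many dispersive models to the Korteweg--de Vries (KdV) or Kadomtsev--Petviashvili (KP) equations, whose solitons then serve as approximate solutions. Whether true solutions follow these approximations is a separate question. For the defocusing nonlinear Schr\"odinger (NLS) equation, the KP-I limit was established for traveling waves in Ref.~\cite{BGS} and for the initial value problem in Refs.~\cite{CR,Chiron}. For hyperbolic and Boussinesq systems, approximation by two counter-propagating KP waves was studied in Refs.~\cite{BYL,LS}. More recently, the nondegeneracy of the KP-I lump \cite{LW} has been used to construct exact lumps of the Gross--Pitaevskii \cite{LWWY}, water wave \cite{Gui,GW} and full-dispersion KP \cite{EG} equations.

The Camassa--Holm--NLS (CH-NLS) equation is a deformation of the NLS equation introduced by Arnaudon \cite{A1,A2}. Its defocusing version was formally reduced to the KdV equation by Mylonas \emph{et al.}~\cite{Myl}. The closest work to ours is that of Ward, Mylonas, Kevrekidis and Frantzeskakis \cite{Ward}. They formally reduced the two-dimensional (2D) model to a pair of KP equations, proposed approximate dark and anti-dark line solitons and lumps, and simulated their collisions. We know of no error estimate or exact solitary wave for the defocusing 2D model. The results for NLS do not carry over, for two reasons. First, we know of no Hamiltonian or coercive conserved quantity in 2D. Second, the phase velocity tends to zero at short wavelengths, so every subsonic wave resonates with short linear waves.

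In this work we prove the reduction, and then improve on it in both accuracy and time of validity. The results depend on the parameter $p$ of Ref.~\cite{Ward}, defined below. In Section~II we prove a stability estimate for long waves that needs neither a conservation law nor spatial decay. We deduce the validity of the two-way KP approximation (Theorem~\ref{th1}), with relative error $O(\ep^2)$ for lumps and $O(\ep^{3/2})$ for line solitons. In Section~III we show that lumps in the KP scaling require $p<1/2$ and are dark (Corollary~\ref{cor}), which excludes the anti-dark lumps proposed in Ref.~\cite{Ward}. We then construct exact line solitons for $p>1/2$, $p\neq2$, and exponentially accurate lumps and line solitons for $p<1/2$ (Theorem~\ref{th2}). The latter persist for a time longer than the KP time by a factor $\ep^{-1}$. Section~IV lists what remains open.

\section{The model and its long-wave analysis}

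\subsection{Continuous wave, dispersion relation and amplitude--phase variables}

The defocusing 2D CH-NLS equation is
\[
im_t+\Delta u-2m\,(|u|^2-a^2|\nabla u|^2)=0,\qquad m=u-a^2\Delta u,\qquad a>0 .
\]
It has the continuous-wave (cw) solution $u_0e^{-2i|u_0|^2t}$. By scaling we take $u_0=1$, so that the parameter $p=4a^2|u_0|^2$ equals $4a^2$. We use the notation
\[
\beta=\frac{1-8a^2}{4}=\frac{1-2p}{4},\qquad q=3(1-2a^2)=\frac{3(2-p)}{2},
\]
\[
K=(1-a^2\Delta)^{-1},\qquad A=\Delta K=a^{-2}(K-1),\qquad D=(4-\Delta)K .
\]
Put $u=e^{-2it}\psi$, and from now on let $m$ denote $\psi-a^2\Delta\psi$. Then
\begin{equation}\label{eq}
m_t=i\Delta\psi+2im\,(1-|\psi|^2+a^2|\nabla\psi|^2),\qquad \psi=Km,\qquad \Delta\psi=a^{-2}(\psi-m).
\end{equation}
The operator $K$ is convolution with an even probability density $G$, and both $G$ and $\nabla G$ are integrable against $e^{|h|/2a}$. Hence (\ref{eq}) is an ordinary differential equation in each space $C_b^j(\mathbb R^2)$. It implies $\partial_t|m|^2\le2a^{-2}|m||\psi|$, so $\|m(t)\|_\infty\le e^{t/a^2}\|m(0)\|_\infty$. The derivatives of $m$ obey linear equations with coefficients controlled by lower derivatives. Thus smooth data with bounded derivatives give a unique global solution of the same class. All solutions below are of this kind.

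Linear waves on the cw have phase velocity $c_0(|k|)$, where
\begin{equation}\label{disp}
c_0^2=\frac{4+|k|^2}{(1+a^2|k|^2)^2},\qquad c_0=2+\beta|k|^2+O(|k|^4).
\end{equation}

We take the amplitude and phase of $m$, rather than of $\psi$, as unknowns. Write $m=e^z$ with $z=\alpha+i\theta$. Let $\br=(x,y)$ and $\delta_hf=f(\br+h)-f(\br)$. Then
\[
w:=\frac\psi m=\int G(h)e^{\delta_hz}dh,\qquad W:=\frac{\nabla\psi}{m}=-\int\nabla G(h)e^{\delta_hz}dh,
\]
and (\ref{eq}) becomes
\begin{equation}\label{F}
z_t=F(z):=i\left[a^{-2}(w-1)+2-2e^{2\alpha}\left(|w|^2-a^2|W|^2\right)\right].
\end{equation}
The phase enters only through its gradient, so we set
\[
V[z]=(\alpha,\nabla\theta),\qquad U[z]=(\alpha,\nabla\alpha,\nabla\theta).
\]

An \emph{$n$-linear average} is a finite sum of operators
\[
(f_1,\dots,f_n)\mapsto\int f_1(\br+h_1)\cdots f_n(\br+h_n)\,d\mu(h_1,\dots,h_n).
\]
Its \emph{size} is the sum of the integrals $\int\exp(\max_j|h_j|/4a)\,d|\mu|$. A map is \emph{admissible} in $V$ (or $U$) if it is a sum over $n\ge1$ of $n$-linear averages of the components of $V$ (or $U$), with sizes at most $C^n$. Sums and products of admissible maps are admissible. We have
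\[
\delta_hz=\delta_h\alpha+i\int_0^1h\cdot\nabla\theta(\br+sh)\,ds,\qquad \frac{(1+|h|)^n}{n!}\le C^ne^{|h|/4a}.
\]
Expanding the exponentials therefore shows that $w-1$, $W$ and $F$ are admissible in $V$. Since $\nabla e^{\delta_hz}=e^{\delta_hz}\delta_h\nabla z$, the gradient $\nabla F$ is admissible in $U$.

Let $\Gamma(f,g)=(2a^2)^{-1}\int G\,\delta_hf\,\delta_hg\,dh$. Up to cubic terms, $w-1=a^2Az+a^2\Gamma(z,z)$, and up to quadratic terms, $W=\nabla Kz$. Hence $F(z)=\Lambda z+B(z,z)+H(z)$, where $H$ starts at cubic order, $B$ is symmetric and real-bilinear, and
\begin{align}
\Lambda z&=-A\theta-iD\alpha,\qquad\qquad \RE B(z,z)=-2\Gamma(\alpha,\theta),\label{B1}\\
\IM B(z,z)&=-4\alpha^2-8a^2\alpha A\alpha+(1-4a^2)\left[\Gamma(\alpha,\alpha)-\Gamma(\theta,\theta)\right]+2a^2|\nabla Kz|^2-2a^4|Az|^2.\label{B2}
\end{align}
We will use the following property of $B$.

\smallskip\noindent
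\textbf{(N)} \emph{$U[B(z_1,z_2)]$ is a sum of bilinear averages of the pairs $(\nabla V[z_1],V[z_2])$ and $(V[z_1],\nabla V[z_2])$.}
\smallskip

For $\nabla B$ this is Leibniz's rule. For $\RE B$ it holds because $\delta_h\alpha$ is an average of $\nabla\alpha$.

\subsection{A stability estimate for long waves}

Let $0<\ep\ll1$; the small parameter of Ref.~\cite{Ward} is our $\ep^2$. Put
\[
X=\ep x,\qquad Y=\ep^2y,\qquad \tau=\ep t,\qquad T=\ep^3t,\qquad \partial=(\partial_X,\partial_Y).
\]
To allow non-decaying waves we use uniformly local norms, in the spirit of Kato \cite{Kato}. With $\varpi=\exp(-\ep^3|\br-\br_0|)$, define
\[
\|f\|_\varpi^2=\int\varpi^2|f|^2\,dX\,dY,\qquad \|f\|_*^2=\sup_{\br_0}\sum_{|\gamma|\le4}\|\partial^\gamma f\|_\varpi^2 .
\]
Sobolev's inequality on unit squares in $(X,Y)$ gives $\|\partial^\gamma f\|_\infty\le C\|f\|_*$ for $|\gamma|\le2$. Also $\varpi(\br)\le e^{\ep^3|h|}\varpi(\br+h)$. So the $\|\cdot\|_\varpi$ norm of an average is at most its size, times the $\|\cdot\|_\varpi$ norm of any one factor, times the sup norms of the others.

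\begin{proposition}\label{prop}
For each $M$ there are $C\ge1$ and $\ep_0>0$ such that the following holds for $\ep<\ep_0$. Let $\tilde z$ be smooth on $\mathbb R^2\times[0,t_0]$, with all derivatives bounded, and suppose that $|\partial^\gamma U[\tilde z]|\le M\ep^2$ for $|\gamma|\le5$. Let $R=\tilde z_t-F(\tilde z)$, let $m$ solve (\ref{eq}) with $m(0)=e^{z(0)}$, and put
\[
d(t)=Ce^{C\ep^3t}\Big(\|U[z(0)-\tilde z(0)]\|_*+\int_0^t\|U[R]\|_*\,dt'\Big).
\]
If $d(t_0)<\ep^2$, then $m=e^z$ does not vanish on $[0,t_0]$, and $\|U[z(t)-\tilde z(t)]\|_*\le d(t)$ there.
\end{proposition}

The point is the growth rate $\ep^3$, since the size of the wave alone would only give $\ep^2$.

\smallskip\noindent\emph{Proof.}
Let $\zeta=z-\tilde z$. By continuity it suffices to prove the bound on an interval where $\|U[\zeta]\|_*\le\ep^2$. On such an interval $|m|\ge1/2$, and
\begin{equation}\label{slow}
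|U[z]|\le C\ep^2,\qquad |\nabla U[z]|\le C\ep^3,\qquad |\alpha_t|\le C\ep^3 .
\end{equation}
The last bound follows from $\alpha_t=-K\Delta\theta+O(\ep^4)$.

\emph{Step 1: differentiation.} For $|\gamma|\le4$ write
\begin{equation}\label{lin}
\partial^\gamma\zeta_t=\Lambda\partial^\gamma\zeta+2B(z,\partial^\gamma\zeta)+\varrho_\gamma-\partial^\gamma R .
\end{equation}
Since $B(z,z)-B(\tilde z,\tilde z)=2B(\tilde z,\zeta)+B(\zeta,\zeta)$, the remainder $\varrho_\gamma$ is a linear combination of
\begin{itemize}
\item[(i)] $B(\partial^{\gamma'}\tilde z,\partial^{\gamma-\gamma'}\zeta)$ with $\gamma'\ne0$;
\item[(ii)] $B(\partial^{\gamma'}\zeta,\partial^{\gamma-\gamma'}\zeta)$ with $0\neq\gamma'\neq\gamma$, or $B(\zeta,\zeta)$ if $\gamma=0$;
\item[(iii)] $\partial^\gamma[H(z)-H(\tilde z)]$.
\end{itemize}
Apply (N) to (i) and (ii), and note that $\nabla=(\ep\partial_X,\ep^2\partial_Y)$ supplies a factor $\ep$. In (i), at most five derivatives then fall on $V[\tilde z]$ and at most four on $V[\zeta]$. In (ii), one factor carries at most two derivatives and the other at most four. In both cases the first factor is $O(\ep^2)$ in the sup norm. In $U$ of (iii), each term contains a derivative of $U[\zeta]$ and at least two further factors. We place the $\zeta$-factor with the most derivatives in $\|\cdot\|_\varpi$; the others are $O(\ep^2)$ in the sup norm, and the series converges geometrically. Altogether,
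\begin{equation}\label{rho}
\|U[\varrho_\gamma]\|_\varpi\le C\ep^3\sum_{|\gamma'|\le4}\|\partial^{\gamma'}U[\zeta]\|_\varpi .
\end{equation}

\emph{Step 2: freezing the coefficients.} Write $\partial^\gamma\zeta=f+ig$, $v=\nabla g$ and $\kappa=\nabla\theta$. The term $U[2B(z,\partial^\gamma\zeta)]$ is a bilinear average of $U[z]$ and $(f,\nabla f,v)$. In it we replace $U[z](\br+h)$ by $(\alpha(\br),0,\kappa(\br))$. By (\ref{slow}) the error is at most $C\ep^3\|(f,\nabla f,v)\|_\varpi$. This replacement amounts to evaluating $B$ on a plane wave, with $\alpha$ and $\kappa$ constant. For a plane wave,
\[
\Gamma(\alpha,\cdot)=0,\qquad \Gamma(\theta,\cdot)=\kappa\cdot\nabla K^2,\qquad Az=0,\qquad \nabla Kz=i\kappa .
\]
By (\ref{B1})--(\ref{B2}) and $1+a^2A=K$, Eq.~(\ref{lin}) therefore gives
\begin{align*}
f_t&=-\nabla K\cdot v-2(\kappa\cdot\nabla K^2)f+\cdots,\\
(\nabla f)_t&=-Av-2(\kappa\cdot\nabla K^2)\nabla f+\cdots,\\
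v_t&=-(4+8\alpha)\nabla Kf+A\nabla f+(\kappa\cdot\nabla P)v+\cdots,
\end{align*}
with $P=4a^2K-2(1-4a^2)K^2$. The dots stand for the freezing error and $U[\varrho_\gamma-\partial^\gamma R]$.

\emph{Step 3: energy.} Let
\[
E_\gamma=\int\varpi^2\left[(4+8\alpha)f^2+|\nabla f|^2+|v|^2\right]dX\,dY,
\]
which is equivalent to $\|\partial^\gamma U[\zeta]\|_\varpi^2$. The displayed terms contribute to $\frac12\dot E_\gamma$ the integral of $\varpi^2$ times
\begin{multline*}
-(4+8\alpha)\left[f\,\nabla K\cdot v+v\cdot\nabla Kf\right]+\left[v\cdot A\nabla f-\nabla f\cdot Av\right]\\
-2(4+8\alpha)f(\kappa\cdot\nabla K^2)f-2\nabla f\cdot(\kappa\cdot\nabla K^2)\nabla f+v\cdot(\kappa\cdot\nabla P)v .
\end{multline*}
The kernel of $A$ is even, while those of $\nabla K$, $\nabla K^2$ and $\nabla P$ are odd. For a linear average $L$ whose measure $\mu$ is even (upper sign) or odd (lower sign),
\[
\int\varphi\,(f_1Lf_2\mp f_2Lf_1)\,d\br=-\iint(\delta_h\varphi)(\br)\,f_1(\br)f_2(\br+h)\,d\mu(h)\,d\br .
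\]
Each contribution above has this form, with $\varphi$ equal to $\varpi^2$ times a polynomial in $\alpha$ and $\kappa$. By (\ref{slow}), $|\delta_h\varphi|\le C\ep^3|h|e^{2\ep^3|h|}\varpi^2$. So each contribution is $O(\ep^3E_\gamma)$, as is the term containing $\alpha_t$. With (\ref{rho}), the sum $E=\sum_{|\gamma|\le4}E_\gamma$ obeys
\[
\dot E\le C\ep^3E+CE^{1/2}\|U[R]\|_* ,
\]
uniformly in $\br_0$. Gronwall's inequality completes the proof. \hfill$\square$

\smallskip
Bounds on $z$ translate into bounds on $\psi=e^zw$. If $|\partial^\gamma U[z]|\le C\ep^2$ for $|\gamma|\le2$, then $w-1=a^2K\Delta z+O(\ep^4)$. Here $\Delta\theta=O(\ep^3)$, while $\Delta\alpha$ and $\nabla\Delta\theta$ are $O(\ep^4)$. Hence
\begin{equation}\label{back}
\big||\psi|-1-\alpha\big|+|\nabla\arg\psi-\nabla\theta|\le C\ep^4 .
\end{equation}

\subsection{Multiscale expansions and their error}

The reduced model is the KP equation for a potential $\Phi(\chi,Y,T)$,
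\begin{equation}\label{KP}
\cE[\Phi]:=\Phi_{\chi T}+q\,\Phi_\chi\Phi_{\chi\chi}-\beta\,\Phi_{\chi\chi\chi\chi}+\Phi_{YY}=0,
\end{equation}
or, for $\eta=\Phi_\chi$,
\begin{equation}\label{KPeta}
\eta_T+q\eta\eta_\chi-\beta\eta_{\chi\chi\chi}+\partial_\chi^{-1}\eta_{YY}=0 .
\end{equation}
It is of KP-I type for $p<1/2$ and of KP-II type for $p>1/2$. Below, functions with subscript $\pm$ are evaluated at $(\chi_\pm,Y,T)$, where $\chi_\pm=\pm X-2\tau$.

\begin{theorem}\label{th1}
Let $a>0$ and $T_0>0$.

(a) Let $\Phi_\pm$ solve (\ref{KP}) for $0\le T\le T_0$ and be bounded together with all their derivatives. Put
\begin{itemize}
\item $\nu=2$ if each derivative of order $\ge1$ is bounded in $L^2(\mathbb R^2)$, uniformly in $T$;
\item $\nu=3/2$ if each such derivative is bounded in $L^2(d\chi)$, uniformly in $Y$ and $T$;
\item $\nu=1/2$ in general.
\end{itemize}
Let $\psi$ be the solution of (\ref{eq}) that equals $[1+\frac{\ep^2}{2}(\eta_++\eta_-)]\,e^{i\ep(\Phi_++\Phi_-)}$ at $t=0$. Then, for small $\ep$ and $0\le t\le T_0\ep^{-3}$,
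\[
\Big\||\psi|-1-\frac{\ep^2}{2}(\eta_++\eta_-)\Big\|_\infty+\big\|\nabla\left[\arg\psi-\ep(\Phi_++\Phi_-)\right]\big\|_\infty\le C\ep^{2+\nu}.
\]

(b) Let $\psi(0)=[1+\ep^2\rho_0(X,Y)]\,e^{i\ep\Phi_0(X,Y)}$, with arbitrary real $\rho_0,\partial_X\Phi_0,\partial_Y\Phi_0\in H^\infty(\mathbb R^2)$. Let $\eta_\pm\in C([0,T_0];H^\infty)$ solve (\ref{KPeta}) in Duhamel form, with
\[
\eta_\pm(\chi,Y,0)=\left(\rho_0\pm\tfrac12\partial_X\Phi_0\right)(\pm\chi,Y).
\]
Then, uniformly in $\br$ and in $0\le t\le T_0\ep^{-3}$,
\[
|\psi|=1+\frac{\ep^2}{2}(\eta_++\eta_-)+o(\ep^2),\qquad \nabla\arg\psi=\ep^2(\eta_+-\eta_-,\,0)+o(\ep^2).
\]
\end{theorem}

Part (b) needs no zero-mass constraint on the data; see Ref.~\cite{MST} for the Duhamel formulation. The solutions $\eta_\pm$ exist for some $T_0>0$ by the usual energy method. For KP-II they exist for all $T_0$ \cite{Bourgain}.

\smallskip\noindent\emph{Proof.}
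(a) Any derivative of $\Phi_\pm$ of order $\ge1$ has $\|\cdot\|_\varpi$ norm at most $C\ep^{\nu-2}$, because $\varpi$ decays on the scales $\ep^{-2}$ in $X$ and $\ep^{-1}$ in $Y$. In this proof, $O(\ep^j)$ denotes a function each of whose $\partial$-derivatives is at most $C\ep^j$ in the sup norm and at most $C\ep^{j+\nu-2}$ in $\|\cdot\|_\varpi$, uniformly in $\br_0$ and $t$.

Take $\tilde z=\alpha+i\theta=\ep^2\cA+i\ep\Theta$, where
\begin{align}
\Theta&=\Phi_++\Phi_--\frac{\ep^2}{4}(1-6a^2)\left(\eta_+\Phi_-+\Phi_+\eta_-\right),\label{Theta}\\
\cA&=-\frac14\Theta_\tau-\frac{\ep^2}{16}\left[\Theta_\tau^2+(1-4a^2)\Theta_{XX\tau}+4(1-6a^2)\Theta_X^2\right].\label{Amp}
\end{align}
Here $\partial_\tau$ includes the dependence on $T=\ep^2\tau$. Every term of $V[\tilde z]$ contains a derivative of $\Phi_+$ or $\Phi_-$, so $\nabla^jV[\tilde z]=O(\ep^{2+j})$.

We expand the differences $\delta_h$ by Taylor's formula. The odd moments of $G$ vanish and $\int Gh_ih_j\,dh=2a^2\delta_{ij}$. Thus
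\[
\Gamma(\alpha,\theta)=\alpha_x\theta_x+O(\ep^7),\qquad \Gamma(\theta,\theta)=\theta_x^2+O(\ep^6).
\]
We have $H(\tilde z)=O(\ep^6)$, and even $\RE H(\tilde z)=O(\ep^7)$. Indeed, the cubic part of $\RE F=-a^{-2}\IM w$ is a multiple of $\IM\int G(\delta_h\tilde z)^3dh$, and its leading term is odd in $h$. Equations (\ref{B1})--(\ref{B2}) now give
\begin{align*}
\RE F(\tilde z)&=-\Delta\theta-a^2\theta_{xxxx}-2\alpha_x\theta_x+O(\ep^7),\\
\IM F(\tilde z)&=-4\alpha+(1-4a^2)\alpha_{xx}-4\alpha^2-(1-6a^2)\theta_x^2+O(\ep^6).
\end{align*}
The choice (\ref{Amp}) makes $\IM R=O(\ep^6)$. In the real part we insert (\ref{Amp}) and use $\Theta_{\tau\tau}=4\Theta_{XX}+O(\ep^2)$. This yields the Boussinesq expression
\begin{multline}\label{Bous}
-4\ep^{-3}\RE R=\Theta_{\tau\tau}-4\Theta_{XX}\\
+\ep^2\left[4\beta\,\Theta_{XXXX}-4\Theta_{YY}+2\Theta_\tau\Theta_{XX}+4(1-3a^2)\Theta_X\Theta_{X\tau}\right]+O(\ep^4).
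\end{multline}
With $\partial_\pm=\partial/\partial\chi_\pm$ we have
\[
\partial_\tau^2-4\partial_X^2=16\,\partial_+\partial_--4\ep^2(\partial_++\partial_-)\partial_T+\ep^4\partial_T^2 .
\]
The terms in the bracket of (\ref{Bous}) that couple the two waves add up to $4(1-6a^2)(\eta_+\partial_-\eta_-+\eta_-\partial_+\eta_+)$. They are canceled by $16\,\partial_+\partial_-$ acting on the last term of (\ref{Theta}). What is left is
\begin{equation}\label{res}
\RE R=\ep^5\left(\cE[\Phi_+]+\cE[\Phi_-]\right)+O(\ep^7),\qquad \IM R=O(\ep^6).
\end{equation}
We have not yet used (\ref{KP}). Using it now gives $\|U[R]\|_*\le C\ep^{5+\nu}$.

Write $\psi(0)=e^{z_0}$. Then $z(0)=z_0+\log(1-a^2\Delta z_0-a^2\nabla z_0\cdot\nabla z_0)$. The real part and the gradient of the logarithm are $O(\ep^4)$, so $\|U[z(0)-\tilde z(0)]\|_*\le C\ep^{2+\nu}$. Proposition~\ref{prop} and (\ref{back}) prove (a).

(b) Fix a small $\delta>0$. Approximate $\eta_\pm(0)$ in $H^8$ by functions whose Fourier transforms have compact support away from zero $\chi$-frequency. Approximate $-q\eta_\pm\partial_\chi\eta_\pm$ in $C([0,T_0];H^8)$ by polynomials in $T$ with coefficients of the same kind. Let $\eta_\pm^\delta$ solve the linear part of (\ref{KPeta}) with these data and this forcing, and put $\Phi_\pm^\delta=\partial_\chi^{-1}\eta_\pm^\delta$. The linear flow is unitary in $H^8$, so we can arrange that
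\[
\|\eta^\delta_\pm-\eta_\pm\|_{H^8}+\|\cE[\Phi^\delta_\pm]\|_{H^7}\le\delta\qquad\text{on }[0,T_0].
\]
The functions $\Phi_\pm^\delta$ and all their derivatives, including those in $T$, are bounded in $L^2\cap L^\infty$. Build $\tilde z$ from them by (\ref{Theta})--(\ref{Amp}). For $\ep$ small depending on $\delta$, the hypothesis of Proposition~\ref{prop} holds with $M$ independent of $\delta$. By (\ref{res}),
\[
\|U[R]\|_*\le C\delta\ep^5+C_\delta\ep^7,\qquad \|U[z(0)-\tilde z(0)]\|_*\le C\delta\ep^2+C_\delta\ep^3,
\]
with $C$ independent of $\delta$. The error is therefore at most $C\delta\ep^2+C_\delta\ep^3$. Let $\ep\to0$ and then $\delta\to0$. \hfill$\square$

\smallskip
The form of the ansatz is that of Ref.~\cite{Ward}, but one sign differs. The correction terms of the Boussinesq equation printed there have the opposite overall sign to the fourth-order and nonlinear terms of (\ref{Bous}). The same is then true of the nonlinear and dispersive terms of its KP equations. The sign of the dispersive term in (\ref{KP}) can be checked directly against (\ref{disp}).

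\section{Line solitons and lumps}

\subsection{Collisions and the sign of lumps}

Assume $p\neq1/2,2$. Equation (\ref{KPeta}) has the solutions
\begin{equation}\label{sol}
\eta=-\frac{6\beta}{q}\,S(\chi+\beta T,Y),\qquad \frac{6\beta}{q}=\frac{1-2p}{2-p},
\end{equation}
where $S$ is either the line soliton $S_1$ or, if $\beta>0$, the lump $S_2$ \cite{Manakov}:
\[
S_1=\frac12\,\mathrm{sech}^2\frac X2,\qquad S_2=\frac{4(3-X^2+\beta Y^2)}{(3+X^2+\beta Y^2)^2}.
\]
These profiles, and their rescaled and oblique versions, have bounded potentials. Lumps satisfy the hypotheses of Theorem~\ref{th1}(a) with $\nu=2$, and line solitons with $\nu=3/2$. Taking one such wave for $\Phi_+$ and one for $\Phi_-$ proves that head-on collisions are elastic up to a relative error $O(\ep^\nu)$. This includes collisions of a lump with a line soliton.

The estimate also resolves the shift caused by a collision. Start from $z(0)=\tilde z(0)$. For times $t=O(\ep^{-1})$, which is the duration of a collision, Proposition~\ref{prop} bounds the error by $C\ep^{4+\nu}$. This is smaller than the $O(\ep^4)$ contribution of the last term of (\ref{Theta}) to $U[\tilde z]$. That term displaces the right-going wave in $x$ by
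\[
-\frac\ep4(1-6a^2)\int\eta_-\,d\chi
\]
as it passes through the left-going one. The shift vanishes if $\eta_-$ is a lump, and also if $p=2/3$.

We next determine which localized waves can travel rigidly.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{th1}(b), suppose that for some nonzero $\eta\in H^\infty(\mathbb R^2)$ and constants $c_1,c_2$,
\[
|\psi|=1+\frac{\ep^2}{2}\,\eta(\chi_+-c_1T,\,Y-c_2T)+o(\ep^2)
\]
uniformly in $\br$ and in $0\le t\le T_0\ep^{-3}$. Then $p<1/2$ and $\int\eta^3<0$.
\end{corollary}

\noindent\emph{Proof.}
Fix $\chi_+$, $Y$ and $T>0$. Then $\chi_-=-\chi_+-4T\ep^{-2}\to-\infty$, so Theorem~\ref{th1}(b) gives $\eta_+=\eta(\chi-c_1T,Y-c_2T)$. In the Fourier variables $(\xi,\ell)$ dual to $(\chi,Y)$, Eq.~(\ref{KPeta}) becomes
\begin{equation}\label{tw}
\left(-c_1-c_2\frac\ell\xi+\beta\xi^2+\frac{\ell^2}{\xi^2}\right)\hat\eta=-\frac q2\,\widehat{\eta^2}.
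\end{equation}
A shear $\ell\mapsto\ell+c_2\xi/2$ removes $c_2$ and changes $c_1$. Equation (\ref{tw}) then shows that $\phi=\partial_\chi^{-1}\eta_Y$ belongs to $H^\infty$, and
\[
-c_1\eta_\chi+q\eta\eta_\chi-\beta\eta_{\chi\chi\chi}+\phi_Y=0 .
\]
We now use the identities of de Bouard and Saut \cite{dBS}. Put $I_0=c_1\int\eta^2$, $I_1=\beta\int\eta_\chi^2$, $I_2=\int\phi^2$ and $I_3=q\int\eta^3$. Multiply the last equation by $\chi\eta$ and by $Y\phi$, with a cutoff that is then removed, and multiply (\ref{tw}) by $\overline{\hat\eta}$. Integration gives
\[
\frac{I_0}2-\frac{3I_1}2+\frac{I_2}2-\frac{I_3}3=0,\qquad -\frac{I_0}2+\frac{I_1}2-\frac{I_2}2+\frac{I_3}6=0,\qquad -I_0+I_1+I_2+\frac{I_3}2=0 .
\]
Hence $I_1=2I_2$ and $I_3=-12I_2$. Since $\eta$ is a nonzero $L^2$ function, $I_2>0$. So $\beta>0$, which implies $q>0$ and $\int\eta^3<0$. \hfill$\square$

\smallskip
Thus the anti-dark window $1/2<p<2$ contains no lumps in the KP scaling, and neither does the range $p\ge2$. Reading the parameter $\alpha$ in the figure captions of Ref.~\cite{Ward} as $a$, the lump simulations there have $p=1$, $1.44$ or $4$. All of these lie in the KP-II regime, which is consistent with the bending and spreading reported at larger amplitudes.

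\subsection{Solitary waves beyond all orders}

\begin{theorem}\label{th2}
Let $p\ne1/2,2$ and $c=2-\beta\ep^2$. Let $S=S_1$, or let $S=S_2$ and $p<1/2$. For small $\ep$ there is a smooth profile $\psi_\ep(x,y)$ with
\[
|\psi_\ep|=1-\frac{\ep^2}{2}\,\frac{1-2p}{2-p}\,S(\ep x,\ep^2y)+O(\ep^3),\qquad
\partial_x\arg\psi_\ep=-\ep^2\,\frac{1-2p}{2-p}\,S(\ep x,\ep^2y)+O(\ep^3),
\]
uniformly in $\br$. If $S=S_2$, then $\psi_\ep\to1$ at infinity. If $S=S_1$, then $\psi_\ep$ is independent of $y$ and has limits of modulus one as $x\to\pm\infty$. Moreover:

(a) If $p>1/2$, then $\psi_\ep(x-ct)$ is an exact solution of (\ref{eq}). It is supersonic, anti-dark for $p<2$ and dark for $p>2$.

(b) If $p<1/2$, there is $b>0$, independent of $\ep$, such that the solution with $\psi(0)=\psi_\ep$ satisfies
\[
\sup_{x,y}|\psi(x,y,t)-\psi_\ep(x-ct,y)|\le e^{-b/\ep}\qquad\text{for }0\le t\le b\,\ep^{-4}.
\]
\end{theorem}

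The profile is found from a rescaled fixed-point equation, a method due to Friesecke and Pego \cite{FP} and applied to lumps in Refs.~\cite{GW,EG}. Here we must also cut off the resonant short waves, and we work with analytic functions so that the cutoff costs only an exponentially small residual. Trading a small residual for a longer time is a familiar device; see Ref.~\cite{KhP} for a logarithmic gain. We need the following theorem of Liu and Wei \cite{LW}.

\smallskip\noindent
\emph{Let $Q=4(3-x^2+y^2)/(3+x^2+y^2)^2$. Every smooth solution of $\partial_x^2(\phi_{xx}-\phi+6Q\phi)-\phi_{yy}=0$ that tends to zero at infinity is a linear combination of $Q_x$ and $Q_y$.}

\smallskip\noindent\emph{Proof of Theorem~\ref{th2}.}
For $S=S_1$, all functions in Steps 1--4 depend on $x$ only, and $\ell=0$.

\emph{Step 1: the truncated steady problem.} Let $J=\IM(\bar\psi\nabla\psi)=e^{2\alpha}\IM(\bar wW)$. Since $\IM(\bar m\Delta\psi)=\nabla\cdot J$, we have $e^{2\alpha}\RE F=-\nabla\cdot J$. The residual of a traveling profile $\tilde z=(\alpha+i\theta)(x-ct,y)$ therefore satisfies
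\[
e^{2\alpha}\RE R=-c\alpha_x+A\theta+\nabla\cdot N,\qquad \IM R=-c\theta_x+D\alpha+N_0,
\]
where
\[
N=(N_1,N_2)=J-K\nabla\theta-\frac c2\left(e^{2\alpha}-1-2\alpha\right)(1,0),\qquad N_0=-\IM F-D\alpha .
\]
The maps $N_0$ and $N$ are admissible in $V$ and start at quadratic order. On constant $V=(\alpha,\kappa)$ their quadratic parts are
\begin{equation}\label{const}
4\alpha^2+(1-6a^2)|\kappa|^2\qquad\text{and}\qquad 2\alpha\kappa-c\alpha^2(1,0).
\end{equation}

Fix a small $k_0>0$, independent of $\ep$. If $p>1/2$, let $\Pi=1$. If $p<1/2$, let $\Pi$ be a smooth radial Fourier cutoff, equal to $1$ for $|k|\le k_0/2$ and supported in $|k|\le k_0$. We solve
\begin{equation}\label{trunc}
-c\alpha_x+A\theta+\Pi\nabla\cdot N=0,\qquad -c\theta_x+D\alpha+\Pi N_0=0 .
\end{equation}
Put $\sigma(k)=|k|^2c_0^2-c^2k_1^2$. Eliminating $\alpha$ shows that (\ref{trunc}) holds if
\begin{equation}\label{fix}
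\widehat{\nabla\theta}=-\frac{\Pi\,k}{\sigma}\left(ck_1\hat N_0+Dk\cdot\hat N\right),\qquad \alpha=D^{-1}(c\theta_x-\Pi N_0).
\end{equation}
We regard (\ref{fix}) as a fixed-point equation for $V$. Its last two components are automatically a gradient. Rescale by
\[
V=\ep^2\cV(X,Y),\quad \cV=(\cA,\eta,\tilde\eta),\quad (N_0,N)=\ep^4\cN_\ep(\cV),\quad k=(\ep\xi,\ep^2\ell),\quad \sigma=\ep^4\sigma_\ep .
\]
Then (\ref{fix}) reads $\cV=\cT_\ep(\cV):=M_\ep\cN_\ep(\cV)$. The multiplier $M_\ep$ maps $(n_0,n_1,n_2)$ to $(\cA,\eta,\tilde\eta)$ according to
\[
(\hat\eta,\hat{\tilde\eta})=-\frac{\Pi\,(\xi,\ep\ell)}{\sigma_\ep}\left(c\xi\hat n_0+D\xi\hat n_1+\ep D\ell\,\hat n_2\right),\qquad \cA=D^{-1}(c\eta-\ep^2\Pi n_0).
\]
Its formal limit $M_0$ is given by
\[
\hat\eta=-\frac{\xi^2}{\sigma_0}(2\hat n_0+4\hat n_1),\qquad \tilde\eta=0,\qquad \cA=\frac\eta2,\qquad \sigma_0=4(\beta\xi^2+\beta\xi^4+\ell^2).
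\]

\emph{Step 2: the multipliers.} Let $\lambda=\xi^2+\xi^4+\ell^2$. Either $\beta>0$ or $\ell=0$, so $|\sigma_0|\ge\lambda/C$. Since $\xi^2(1+|\xi|+|\ell|)\le2\lambda$,
\begin{equation}\label{smooth}
|M_0|\le C(1+|\xi|+|\ell|)^{-1}.
\end{equation}
By (\ref{disp}), $\sigma=(4-c^2)k_1^2+4k_2^2+4\beta|k|^4+O(|k|^6)$. Hence, if $k_0$ is small enough,
\[
|\sigma_\ep-\sigma_0|\le C(\ep^2+|k|^2)\lambda\qquad\text{and}\qquad|\sigma_\ep|\ge\lambda/C\qquad\text{for }|k|\le k_0 .
\]
In the same region $D=4+O(|k|^2)$, $|k|^2\xi^2\le C\ep^2\lambda$ and $|\xi\ell|+\ell^2\le2\lambda$. So $|M_\ep-M_0|\le C\ep$ for $|k|\le k_0/2$.

For $|k|\ge k_0/2$ we have $|(\xi,\ell)|\ge k_0/2\ep$, so $M_0=O(\ep)$ by (\ref{smooth}). If $p<1/2$, the same holds for $M_\ep$, by the cutoff and the lower bound on $\sigma_\ep$. If $p>1/2$, then
\[
c^2-c_0^2\ge4-c_0^2=\frac{k^2(4|\beta|+4a^4k^2)}{(1+a^2k^2)^2}\ge\frac1C\qquad\text{for }|k|\ge k_0/2,
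\]
so $M_\ep=O(\ep^2)$ there, because $D$ and $D^{-1}$ are bounded. In all cases
\begin{equation}\label{Mconv}
\|M_\ep-M_0\|_\infty\le C\ep .
\end{equation}

\emph{Step 3: the nonlinearity.} The profile $S$ extends analytically to a strip, with uniformly bounded $L^2$ norms on horizontal slices. So $e^{2b_0|(\xi,\ell)|}\hat S\in L^2$ for some $b_0>0$. Let $\cX_j$ be the space with norm
\[
\big\|(1+|(\xi,\ell)|)^je^{b_0|(\xi,\ell)|}\hat f\big\|_{L^2}.
\]
For $j=2,3$ it is an algebra, and translations act on it isometrically. Let $\cX$ consist of the real $\cV\in\cX_3$ with $\cA,\eta$ even and $\tilde\eta$ odd, in each of $X$ and $Y$. The map $\cT_\ep$ preserves these parities, because all the formulas respect the symmetries $z(x,y)\mapsto\bar z(-x,y)$ and $z(x,y)\mapsto z(x,-y)$.

By admissibility, $\cN_\ep$ is analytic and uniformly bounded on bounded subsets of $\cX$. Its terms of degree three and higher are $O(\ep^2)$. Its quadratic part is an average with shifts $(\ep h_1,\ep^2h_2)$, and such a shift changes $\cV$ by at most $C\ep|h|\,\|\cV\|_{\cX_3}$ in $\cX_2$. Let $\cN_0$ be the local quadratic map (\ref{const}) with $c=2$. Then $\cN_\ep-\cN_0$ and its derivative are $O(\ep)$ as maps from bounded subsets of $\cX$ into $\cX_2$. Put $\cT_0=M_0\cN_0$ and write
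\[
\cT_\ep-\cT_0=(M_\ep-M_0)\cN_\ep+M_0(\cN_\ep-\cN_0).
\]
By (\ref{smooth}) and (\ref{Mconv}), this is $O(\ep)$ in $C^1$ on bounded subsets of $\cX$.

\emph{Step 4: solution.} By (\ref{const}), the combination $2n_0+4n_1$ of the components of $\cN_0(\cV)$ is $8\cA\eta+2(1-6a^2)(\eta^2+\tilde\eta^2)$. This equals $2q\eta^2$ when $\cV=(\eta/2,\eta,0)$. So $\cV=\cT_0(\cV)$ reduces to $\sigma_0\hat\eta=-2q\xi^2\widehat{\eta^2}$, which is solved by $\eta_*=-(6\beta/q)S$. Put $\cV_*=(\eta_*/2,\eta_*,0)$.

The derivative $\cT_0'(\cV_*)$ is compact. Indeed, after removing the weight, it is an integral operator in Fourier space whose kernel is bounded by $|M_0|$ times a convolution kernel in $L^1\cap L^2$. The part with $|(\xi,\ell)|\le n$ is Hilbert--Schmidt, and the rest has norm $O(1/n)$ by (\ref{smooth}).

An element of the kernel of $I-\cT_0'(\cV_*)$ has the form $(\phi/2,\phi,0)$, where $\phi$ is smooth, decaying and even in both variables, and
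\[
\partial_X^2(\phi_{XX}-\phi+6S\phi)-\beta^{-1}\phi_{YY}=0 .
\]
For $S=S_2$, the theorem of Liu and Wei, applied in the variables $(X,\sqrt\beta\,Y)$, gives $\phi=0$. For $S=S_1$, the decaying solutions of $\phi''-\phi+6S_1\phi=0$ are multiples of the odd function $S_1'$, so again $\phi=0$. Thus $I-\cT_0'(\cV_*)$ is invertible on $\cX$. By Step 3, the map
\[
\mathcal W\mapsto[I-\cT_0'(\cV_*)]^{-1}\left[\cT_\ep(\cV_*+\mathcal W)-\cV_*-\cT_0'(\cV_*)\mathcal W\right]
\]
is a contraction of a ball of radius $C\ep$. We obtain a solution $\cV_\ep=\cV_*+O(\ep)$ in $\cX$.

Let $\tilde z$ be the corresponding profile and put $\psi_\ep=Ke^{\tilde z}$. The stated asymptotics follow from (\ref{back}). Each term of $N_0$ and $N$ contains two $L^2$ factors, so $N_0,N\in L^1$. For the lump, (\ref{fix}) lets us choose $\hat\theta$ compactly supported with $|\hat\theta|\le C_\ep/|k|$. Hence $\theta\to0$ and $\psi_\ep\to1$ at infinity. For the line soliton, the multipliers that give $\theta_x$ in (\ref{fix}) are either smooth and compactly supported, or rational and bounded. Hence $\theta_x\in L^1$, and $\psi_\ep$ has limits of modulus one. If $p>1/2$, then $\Pi=1$ and $R=0$, which proves (a).

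\emph{Step 5: persistence.} Let $p<1/2$. By (\ref{trunc}),
\[
e^{2\alpha}\RE R=(1-\Pi)\nabla\cdot N,\qquad \IM R=(1-\Pi)N_0 .
\]
The function $\cN_\ep(\cV_\ep)$ is bounded in $\cX_3$, and $1-\Pi$ is supported where $|(\xi,\ell)|\ge k_0/2\ep$. Therefore, for some $b_1>0$,
\[
\|U[R]\|_*+\|R\|_\infty\le e^{-b_1/\ep}.
\]
For $S=S_1$, the factor $\ep^{-1/2}$ from the integration in $Y$ is absorbed by the exponential. The bound on $\cV_\ep$ gives the hypothesis of Proposition~\ref{prop}, with $M$ independent of $\ep$. Since $z(0)=\tilde z(0)$, we get
\[
\|U[z-\tilde z]\|_*\le Ct\,e^{C\ep^3t-b_1/\ep}\le e^{-b_1/2\ep}\qquad\text{for }0\le t\le\frac{b_1}{4C}\,\ep^{-4}.
\]
Finally, $|(z-\tilde z)_t|\le C\|V[z-\tilde z]\|_\infty+\|R\|_\infty$. Integrating in time shows that $z-\tilde z$ itself is exponentially small on this interval. The same then holds for $\psi-\psi_\ep(x-ct,y)=K(e^z-e^{\tilde z})$, which proves (b). \hfill$\square$

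\section{Conclusions and open problems}

We have proved that the two-way KP reduction of the defocusing 2D CH-NLS equation is valid on its natural time scale, for arbitrary smooth localized data and for bounded non-decaying KP solutions. We have also determined what becomes of the approximate solitary waves of Ref.~\cite{Ward}. For $p>1/2$, $p\ne2$, the line solitons have exact counterparts, while lumps do not occur in the KP scaling. For $p<1/2$, dark line solitons and dark lumps keep their shape with exponential accuracy, well beyond the KP time.

Several questions remain open. We have neither constructed nor excluded exact lumps for $p<1/2$. The resonance with short waves suggests that they radiate at an exponentially small rate, but a proof would require a lower bound on that radiation. It would also be interesting to know whether the time $\ep^{-4}$ can be replaced by an exponentially long one, and whether the exact line solitons are transversely stable for all time. Finally, at $p=1/2$ and $p=2$ Theorem~\ref{th1} still holds, but the KP equation loses its dispersive or its nonlinear term. Solitary waves at these two values must be sought on other scales.

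\end{document}
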